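# Fast magnetohydrodynamic shocks can be violently unstable in every polytropic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardner and Kruskal showed in 1964 that parallel and perpendicular fast shocks in a polytropic gas with $\gamma<3$ have no growing modes. We prove that their conclusion fails for oblique shocks, for every $\gamma\ge1$. For $\gamma>1$, we prove that it holds again once the normal Alfvén Mach number is large, uniformly in all other parameters. For $\gamma=1$ there is no such threshold, at any oblique angle. The proofs rest on a closed formula for the three-dimensional Lopatinskiĭ determinant and need no computer assistance.

## 1. Introduction

The equations of ideal magnetohydrodynamics (MHD) in $\mathbb R^3$ are
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0, &&(\rho u)_t+\operatorname{div}(\rho u\otimes u-B\otimes B)+\nabla P=0,\\
&B_t-\operatorname{curl}(u\times B)=0, &&E_t+\operatorname{div}\big((E+P)u-(u\cdot B)B\big)=0,
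\end{aligned}
$$
with $\operatorname{div}B=0$, $P=p+\frac12|B|^2$ and $E=\rho e+\frac12\rho|u|^2+\frac12|B|^2$. The gas is polytropic: $p=\Gamma\rho e$, where $\Gamma=\gamma-1$. For $\gamma=1$ (isothermal MHD) we take $p=c^2\rho$ and drop the energy equation.

A *fast shock* is a planar discontinuity satisfying the jump conditions, across which the positive density and pressure increase, and which obeys the Lax inequalities. These say that the normal flow speed relative to the front exceeds the fast magnetosonic speed upstream, and lies strictly between the normal Alfvén speed and the fast speed downstream.

We choose units in which the downstream density and downstream relative normal speed equal $1$, and take the normal to be $e_1$. Let $c$ and $c_f$ be the downstream sound and fast speeds. By symmetry the downstream field can be taken to be $b=(b_1,b_2,0)$ with $b_1,b_2\ge0$. Then $b_1<1<c_f$, and $1/b_1$ is the downstream normal Alfvén Mach number.

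The shock is *violently unstable* if the linearized equations and jump conditions have a nonzero solution with divergence-free magnetic field that is proportional to $e^{i(k_2x_2+k_3x_3-\omega t)}$ in the frame of the front and decays away from it, with $k_2,k_3$ real and $\operatorname{Im}\omega>0$. Rescaling gives arbitrarily large growth rates, so the linearized problem is then ill-posed. Otherwise we call the shock *stable*. This is the weak Lopatinskiĭ condition [13].

### Previous results

The analytic stability results for fast shocks concern special directions or weak fields.

* Gardner and Kruskal [8] proved stability of parallel ($b_2=0$) and perpendicular ($b_1=0$) shocks for $\gamma<3$. Blokhin and Trakhinin determined when parallel shocks are uniformly stable; see [2].
* Blokhin and Trakhinin [2] and Métivier and Zumbrun [14] proved uniform stability in the limit $B\to0$, when the limiting gas shock is uniformly stable.

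Oblique shocks with a field of finite strength have been studied numerically, for particular values of $\gamma$, by Lessen and Deshpande [11], Filippova [3], Lubchich and Pudovkin [12] and, in two dimensions, Trakhinin [16]. As I recall, [3] reports instability domains for some fast shocks. I have not been able to recheck that paper, and I claim no priority for the numerical observation.

The instability proofs that I know of concern slow shocks [1, 2, 4, 6]. Ruan and Trakhinin [15] survey the subject and note that the barotropic problem at arbitrary field strength is open.

### New results

**Theorem 1.** *For every $\gamma\ge1$ there is a nonempty open set of violently unstable fast shocks.*

Proposition 6 gives an explicit sufficient condition for instability. It is met, for example, by a shock of compression ratio $3$ in a monatomic gas.

**Theorem 2.** *Let $\gamma=1$ and $0<\psi<\pi/2$. There is a sequence of violently unstable fast shocks whose upstream field makes the angle $\psi$ with the normal, along which $b_1\to0$ and the upstream ratio of magnetic to thermal pressure tends to $0$.*

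**Theorem 3.**

(a) *For every $\gamma\ge1$, every fast shock with $|b|\le2/5$ is stable.*

(b) *For every $\gamma>1$ there is $\delta(\gamma)>0$ such that every fast shock with $b_1\le\delta(\gamma)$ is stable, whatever its strength and tangential field.*

Thus, if $M_*(\gamma)$ is the supremum of $1/b_1$ over all violently unstable fast shocks, then
$$1<M_*(\gamma)<\infty\quad\text{for }\gamma>1,\qquad M_*(1)=\infty .$$
Part (b) also removes the restriction $\gamma<3$ for perpendicular shocks. We do not determine the exact boundary of the unstable set, the constant $\delta(\gamma)$ is not explicit, and Theorem 3 does not assert uniform stability.

### Method

We adapt the approach of Freistühler, Morales, Plaza and Vallejo [5] to elastic phase boundaries, which builds on [7]. They evaluate a reduced Lopatinskiĭ determinant in closed form at states where the wave speeds coincide. In their borderline case they exclude zeros by showing that a normalized determinant has positive real part.

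In MHD, the three wave speeds along the field coincide when $c=|b|$, and this is where we find the modes of Theorem 1. The positivity argument becomes a lower bound on the imaginary part of the determinant, which gives Theorem 3.

## 2. The jump conditions

Work in the frame where the downstream fluid is at rest and occupies $x_1>-t$. Upstream quantities carry the index $0$, and $[f]=f_0-f$. Let $r=1/\rho_0$ be the compression ratio, and put
$$
\alpha=r-1,\quad g=\Gamma\alpha,\quad a=1-b_1^2,\quad m=a+\alpha,\quad q=\frac{b_2}{m},\quad \theta=qb_1,\quad \zeta=qb_2 .
$$
We use freely the identities
$$
\zeta=mq^2,\qquad rq^2=\zeta+\theta^2,\qquad q^2|b|^2=\theta^2+\zeta^2,\qquad m=r-b_1^2=ra+\alpha b_1^2 .
$$

The jump conditions for mass, momentum and magnetic field are equivalent to
$$
u_0=\alpha(1,-\theta,0),\qquad B_0=(b_1,aq,0),\qquad P_0=P-\alpha. \tag{1}
$$
Hence $p-p_0=\alpha\Pi$, where $\Pi=1-\zeta+\frac12\alpha q^2$. The energy condition is
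$$
r(E_0+P_0)=E+P_0+b_1\,u_0\cdot B_0,\qquad\text{where } u_0\cdot B_0=\alpha b_1(1-aq^2). \tag{2}
$$
By (1) it reduces to $e-e_0=\alpha p-\frac12\alpha^2(1-\zeta)$. Since $\Gamma(e-e_0)=p-rp_0$ and $c^2=\gamma p$, we obtain
$$
c^2=r\Pi+\tfrac12g(1-\zeta),\qquad \gamma p_0=(1-\tfrac12g)\Pi-\tfrac14g\alpha q^2. \tag{3}
$$
For $\gamma=1$, (3) follows directly from $p=rp_0$.

**Lemma 4.** *Every fast shock satisfies $0<\Pi\le1$, $\zeta<2$, $g<2$ and $c^2<r+1$. Conversely, if $\alpha>0$, $0\le b_1<1$, $0\le\zeta<1$ and (3) gives $p_0>0$, then (1) and (3) define a fast shock.*

*Proof.* The first statement follows from $p>p_0>0$, $\alpha q^2\le\zeta$ and (3).

For the converse, $\Pi>0$ gives $p>p_0$. The inequality $c_f>1$ follows from
$$
a(c^2-1)+b_2^2=\alpha\big(a+b_1^2\zeta+\tfrac12arq^2+\tfrac12a\Gamma(1-\zeta)\big)>0,
$$
which says that $\lambda^2-(c^2+|b|^2)\lambda+c^2b_1^2$ is negative at $\lambda=1$.

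The upstream relative speed $r$ exceeds the normal Alfvén speed $\sqrt r\,b_1$. It therefore exceeds the fast speed provided $(r-\gamma p_0)m>ra^2q^2$. This holds because $r-\gamma p_0\ge r-\Pi>aq^2$ and $m\ge ra$. ∎

## 3. The determinant

A downstream plane wave $e^{i(k\cdot x-\Omega t)}$ has frequency $\omega=\Omega+k_1$ in the frame of the front. Dot products of complex vectors are bilinear. Define
$$
s=\frac k\Omega,\qquad \beta=b\cdot s,\qquad \nu=b_2s_1-b_1s_2,\qquad \varepsilon=1-\beta^2,\qquad W=|b|^2+c^2\varepsilon,\qquad y=\frac\nu\varepsilon .
$$
The magnetosonic dispersion relation is
$$
(s\cdot s)\,W=1. \tag{4}
$$
The corresponding velocity amplitude is
$$
v=\frac{Ws-\beta b}{\varepsilon}=c^2s+\Big(b_2y,\,-b_1y,\,\frac{|b|^2s_3}{\varepsilon}\Big). \tag{5}
$$
It satisfies $b\cdot v=c^2\beta$ and, under (4), $s\cdot v=1$. Finally, set
$$
L=(1+\theta^2)(1+s_1)-\theta(1-\zeta)s_2-\tfrac12(1-\zeta),
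$$
$$
\boxed{\,D=\tfrac12rq^2+\frac{r\,v_1s_1-c^2\beta^2}{m}-\Gamma L\,}. \tag{6}
$$

**Proposition 5.** *A fast shock is violently unstable if and only if (4) and $D=0$ hold for some $\Omega,k_1\in\mathbb C$ and $k_2,k_3\in\mathbb R$ with*
$$
\operatorname{Im}(\Omega+k_1)>0>\operatorname{Im}k_1. \tag{7}
$$

*Proof.* Under (7), both $\Omega$ and $\Omega\pm k\cdot b$ have positive imaginary part, because $b_1<1$. So $\varepsilon\ne0$ and $D$ is defined.

**Step 1: interior equations.** Write the conservation laws as $U_t+\sum\partial_jF^j=0$, and denote perturbations by dots. Following Godunov [9], add $b\operatorname{div}\dot B$ to the linearized downstream momentum equation. The resulting system $\dot U_t+\sum A_j\partial_j\dot U=0$ has the symmetric form
$$
\begin{aligned}
&c^{-2}\dot p_t+\operatorname{div}\dot u=0, &&\dot u_t+\nabla(\dot p+b\cdot\dot B)-(b\cdot\nabla)\dot B=0,\\
&\dot B_t+b\operatorname{div}\dot u-(b\cdot\nabla)\dot u=0, &&\dot S_t=0.
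\end{aligned}
$$
Here $\dot p=c^2\dot\rho+\Gamma\big(\dot E-(e+p)\dot\rho-b\cdot\dot B\big)$, and the entropy $S$ is absent if $\gamma=1$. The upstream system is treated in the same way.

We use Hersh's lemma [10]. For a symmetric hyperbolic system with invertible normal matrix, real $k_2,k_3$ and $\operatorname{Im}\omega>0$, no characteristic root $k_1$ is real. The number of roots with $\operatorname{Im}k_1<0$, counted with multiplicity, is the number of negative eigenvalues of the normal matrix.

Upstream there are no such roots, so a decaying perturbation vanishes there. Downstream the normal matrix is $I+A_1$, and there is exactly one such root. It satisfies (7). Up to sign and a power of $\Omega$, the characteristic polynomial is $\varepsilon\,(1-(s\cdot s)W)$, so the root also satisfies (4).

The corresponding null vector is $(\dot p,\dot u,\dot B,\dot S)=(c^2,v,b-\beta v,0)$. By symmetry, the left null vector is
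$$
\ell(\dot U)=\dot p+v\cdot\dot u+(b-\beta v)\cdot\dot B .
$$
The traces of decaying solutions are therefore exactly the vectors with $\ell\big((I+A_1)\dot U\big)=0$. This is the usual reduction for extreme shocks.

**Step 2: jump conditions.** Let the front be $x_1=-t+\varphi e^{i(k_2x_2+k_3x_3-\omega t)}$, and put $\kappa=(\omega,k_2,k_3)$. Since $[U]=-[F^1]$, the linearized jump conditions are
$$
(I+dF^1)\dot U=-i\varphi\sum\kappa_j[F^j],\qquad \dot B_1=-i\varphi\,\kappa\cdot[B].
$$
The second condition is the $B_1$-row of the first. They are thus equivalent to
$$(I+A_1)\dot U=-i\varphi X,$$
where $X$ is $\sum\kappa_j[F^j]$ with $(\kappa\cdot[B])\,b$ added to its momentum component.

The magnetic component of $X$ is $X_B=(\kappa\cdot u_0)B_0-(\kappa\cdot B_0)u_0$. The equation for $\dot B_1$ shows that at the front
$$\operatorname{div}\dot B=i\kappa\cdot\big((I+A_1)\dot U\big)_B=\varphi\,\kappa\cdot X_B=0 .$$
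Since $\partial_t\operatorname{div}\dot B=0$, the divergence constraint holds everywhere. A nonzero mode must have $\varphi\neq0$, so one exists if and only if $\ell(X)=0$.

**Step 3: evaluation.** By (1), the mass, momentum and magnetic components of $X$ are given by
$$
\tfrac r\alpha X_\rho=\omega-\theta k_2,\qquad
\tfrac r\alpha X_u=\big(-\omega-\alpha\theta k_2,\ \theta\omega+(\zeta-r)k_2,\ -rk_3\big),\qquad
\tfrac r\alpha X_B=rq(-k_2,\omega,0).
$$
For $\gamma>1$ we also need $X_S=X_E-(e+p)X_\rho-b\cdot X_B$. By (2),
$$Z:=r(E_0+P_0)-(e+p)=r\zeta+rb_1^2(1-aq^2)-\alpha(1+\theta^2).$$
Hence
$$
\begin{aligned}
\tfrac r\alpha X_S&=Z(\omega-\theta k_2)-r(1-aq^2)(b_1^2\omega+a\theta k_2)-r(\zeta\omega-\theta k_2)\\
&=-\alpha\big((1+\theta^2)\omega-\theta(1-\zeta)k_2\big).
\end{aligned}
$$
Insert these into $\ell(X)=c^2X_\rho+\Gamma X_S+v\cdot X_u+(b-\beta v)\cdot X_B$. Using $\omega/\Omega=1+s_1$ and $s\cdot v=1$, we get
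$$
\begin{aligned}
\frac{r\,\ell(X)}{\alpha\Omega}={}&c^2+r\zeta-r-g\big(L+\tfrac12(1-\zeta)\big)\\
&+\alpha\big(v_1s_1-\theta(v_1s_2+v_2s_1)-\zeta v_2s_2\big)\\
&+c^2(s_1-\theta s_2)-(v_1-\theta v_2)+rq\nu+rq\beta(v_1s_2-v_2s_1).
\end{aligned}
$$
By (3), the first line is $\alpha(\frac12rq^2-\Gamma L)$. The second is $\alpha\big(rv_1s_1-(b\cdot v)\beta\big)/m$. By (5), the third is $rq(-y+\nu+\beta^2y)=0$. Thus $\ell(X)=\alpha^2\Omega D/r$. ∎

As a check, take $b=0$. At the glancing point $s_1=-c^{-2}$ we find $D=(1-c^{-2})(c^2/\alpha-\gamma)$. Its positivity is Majda's condition for uniform stability of a gas shock [13].

For $b\neq0$ we shall use $\beta,\nu$ as coordinates:
$$
s_1=\frac{b_1\beta+b_2\nu}{|b|^2},\qquad s_2=\frac{b_2\beta-b_1\nu}{|b|^2}.
$$
The equations $D=0$ and (4) then become
$$
\varepsilon Q+rq\,s_1\nu=0,\qquad\text{where } Q=\tfrac12rq^2+\frac{c^2(rs_1^2-\beta^2)}m-\Gamma L, \tag{8}
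$$
$$
\nu^2+|b|^2s_3^2=\varepsilon\,\frac{|b|^2-c^2+c^2\varepsilon}{|b|^2+c^2\varepsilon}. \tag{9}
$$
Equation (8) does not contain $s_3$. So we can solve it first, and then use (9) to look for a real $k_3$.

## 4. Proof of Theorem 1

### 4.1. An instability criterion

Suppose that $c=|b|$ and $b_1b_2>0$. The surface (9) then has a conical point at $s_*=-b/|b|^2$, where $\beta=-1$ and $\nu=0$. Define
$$
R=-\frac{|b|^2Q(s_*)}{r\theta},\qquad K=\frac{b_2}{2(1-b_1)}.
$$
Substituting $s_*$ gives
$$
r\theta R=\tfrac12|b|^2(\zeta-\theta^2)-b_1^2(1-\zeta)+\Gamma\mathcal L, \tag{10}
$$
where
$$
\mathcal L=|b|^2L(s_*)=|b|^2\Big(\frac{1+\zeta}2-q^2b_1(1-b_1)\Big)-b_1(1-\zeta).
$$

**Proposition 6.** *A fast shock with $c=|b|$, $b_1b_2>0$ and $1<R<K$ is violently unstable. So are all nearby fast shocks, whether or not they satisfy $c=|b|$.*

*Proof.* Put $\beta=-\sqrt{1-\varepsilon}$. By the implicit function theorem, (8) defines a holomorphic curve
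$$\nu=-R\varepsilon+O(\varepsilon^2),$$
which is real for real $\varepsilon$. Along it, (9) gives $|b|^2s_3^2=(1-R^2)\varepsilon^2+O(\varepsilon^3)$. Since $R>1$, we can write
$$s_3^2/s_2^2=-f(\varepsilon)^2,$$
where $f$ is holomorphic and real on the real axis, with $f(0)=0$ and $f'(0)\neq0$.

For small real $\delta\neq0$ take $\varepsilon=f^{-1}(i\delta)=i\delta/f'(0)+O(\delta^2)$, and set
$$
\Omega=1/s_2,\qquad k=(s_1/s_2,\ 1,\ \delta).
$$
Then (8) and (9) hold. It remains to check (7).

At $\varepsilon=0$ we have $ds_2/d\varepsilon=(\frac12b_2+Rb_1)/|b|^2\neq0$. Hence $\operatorname{Im}\Omega=C\delta+O(\delta^2)$ with $C\neq0$.

The tangent to the curve at $s_*$ is the line $\nu=-2R(1+\beta)$. It passes through $(s_1,s_2)=(-\tau,0)$, where
$$
\tau=\frac{2R}{b_2+2Rb_1}.
$$
Therefore $k_1+\tau\Omega=(s_1+\tau)/s_2$ has zero derivative at $\varepsilon=0$, and
$$
\operatorname{Im}k_1=-\tau C\delta+O(\delta^2),\qquad \operatorname{Im}(\Omega+k_1)=(1-\tau)C\delta+O(\delta^2).
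$$
The hypothesis $R<K$ says exactly that $\tau<1$. So (7) holds when $\delta$ is small and $C\delta>0$.

Fix such a $\delta$. The curve (8), the simple zero of $s_3^2/s_2^2-\delta^2$ on it, and the strict inequalities (7) all persist under small changes of the shock. ∎

### 4.2. The criterion is met for every $\gamma$

If $\gamma>1$, choose $\alpha$ so that $g=4/3$. If $\gamma=1$, choose $\alpha=8$. Let $x=b_1$ range over $(0,1)$, and put $w=\alpha/m<1$. By (3), the condition $c=|b|$ is equivalent to
$$
\frac{\zeta}{1-\zeta}=\frac{g+2m}{r(2-w)}. \tag{11}
$$
This defines $\zeta\in(0,1)$ and $b_2=\sqrt{m\zeta}$ as continuous functions of $x$.

By Lemma 4, these data define fast shocks if $p_0>0$. This is clear for $g=0$. For $g=4/3$ we have $6\gamma p_0=2(1-\zeta)-w\zeta$, which is positive by (11), because
$$2r(2-w)>2+2\alpha>w(g+2m).$$

Since $r\ge m$, we have $r(2-w)\le2+\alpha$, and so
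$$
\frac\zeta{1-\zeta}\ge\frac{g+2a+2\alpha}{2+\alpha}. \tag{12}
$$

**Lemma 7.** *In this family, $K=1$ implies $R>1$.*

*Proof.* If $\gamma=1$, (12) gives $\zeta>\frac12$. Then $b_2>2$, so $K=1$ does not occur. Let therefore $g=4/3$ and $b_2=2(1-x)$.

*We first show that $\zeta>\frac12$.* By (12), $\zeta/(1-\zeta)>\frac23+a$, which suffices if $a\ge\frac13$. If $a<\frac13$, then $x>\frac45$ and $\zeta>\frac{2+3a}{5+3a}>\frac32a$. This gives the contradiction
$$\tfrac32a^2<m\zeta=b_2^2=\frac{4a^2}{(1+x)^2}<\tfrac43a^2 .$$

*Next we reduce to $\zeta=\frac12$.* By (10),
$$
r(R-1)=\frac{4\mathcal L}{3\alpha\theta}-\frac{\mathcal N}\theta, \tag{13}
$$
where
$$
\mathcal L=\tfrac12|b|^2(1+\zeta-\theta\zeta)-x(1-\zeta),\qquad
\mathcal N=r\theta+x^2(1-\zeta)-\tfrac12|b|^2(\zeta-\theta^2).
$$
Fix $x$ and $b_2$, and drop the constraint (11). Regard the right side of (13) as a function of $\zeta$, through $\theta=x\zeta/b_2$ and $\alpha=r-1=b_2^2/\zeta-a$. Let $\zeta$ run from $\frac12$ to its actual value. On this interval:

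* The product $\alpha\theta=xb_2-a\theta$ is positive and decreasing. In particular $\theta<2x/(1+x)<1$.
* The function $\mathcal L$ is increasing. Indeed $d\mathcal L/d\zeta=|b|^2(\frac12-\theta)+x$, and $|b|^2\theta=x^2\theta+xb_2\zeta<x+\frac12|b|^2$.
* The quotient $\mathcal N/\theta=\text{const}+(x^2+xb_2)/\theta+\frac12|b|^2\theta$ is decreasing, because $|b|^2\theta^2=x^2(\theta^2+\zeta^2)<2x^2$.

It thus suffices to prove $\mathcal L>0$ and $\frac43\mathcal L>\alpha\mathcal N$ at $\zeta=\frac12$.

*Finally we compute at $\zeta=\frac12$.* With $z=x/(1-x)$,
$$
\alpha=\frac{7-2z}{(1+z)^2},\qquad
\mathcal L=\frac{(4-z)(12+z^2)}{16(1+z)^2},\qquad
\mathcal N=\frac{z^4+8z^3+12z^2+64z-32}{32(1+z)^2}.
$$
Since $\alpha>0$, we have $z<\frac72$, and so $\mathcal L>0$. Moreover,
$$
\begin{aligned}
96(1+z)^4\big(\tfrac43\mathcal L-\alpha\mathcal N\big)
&=1056-864z+356z^2-136z^3+43z^4-2z^5\\
&=(220z^2-864z+1056)+z^2(36z^2-136z+136)+z^4(7-2z).
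\end{aligned}
$$
Both quadratics have negative discriminant, so the sum is positive. ∎

As $x\to1$, $K\to\infty$ while $R$ stays bounded. As $x\to0$, (10) shows that $R\to+\infty$. Let $x_0$ be the largest solution of $K=1$, or $x_0=0$ if there is none.

On $(x_0,1)$ we have $K>1$, so the open sets $\{R>1\}$ and $\{R<K\}$ cover this interval. The first contains points near $x_0$, by Lemma 7 or by the limit at $0$. The second contains points near $1$. By connectedness they intersect, and Proposition 6 proves Theorem 1. ∎

**Example.** Take $\gamma=5/3$, $r=3$ and $b_1=2/3$. Then (11) gives $\zeta=667/1045$, so $R\approx1.283$ and $K\approx1.916$. This unstable shock has upstream sonic Mach number about $9.0$ and Alfvén Mach number about $2.4$. Its upstream field makes an angle of about $23^\circ$ with the normal.

## 5. Proof of Theorem 2

Let $\Gamma=0$. The function
$$\lambda(\zeta)=\frac{3/2-1/\zeta}{1-\zeta}$$
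equals $1$ at $\zeta_*=(\sqrt{17}-1)/4<1$ and has positive derivative there. Put $l=\zeta_*\cot\psi$. For small $\delta>0$, define $\zeta=\zeta_*+O(\delta)$, $b_2$ and $b_1\in(0,1)$ by
$$
\lambda(\zeta)=1-\tfrac12l\delta,\qquad b_2=1/\delta,\qquad b_1\tan\psi=(1-b_1^2)\zeta\delta .
$$
Then $m=1/(\zeta\delta^2)$, $q=\zeta\delta$ and $b_1=l\delta+O(\delta^2)$.

Lemma 4 gives a fast shock. By (1) its upstream angle is $\psi$ and $|B_0|\to0$, while $p_0=\Pi=1-\frac12\zeta+O(\delta^2)$ stays bounded away from zero. It remains to prove instability.

Put $\nu=\delta N$, $\varepsilon=\delta^2Y$ and $\beta=-\sqrt{1-\varepsilon}$. Uniformly for bounded complex $N$ and $Y$, with holomorphic remainders,
$$
\begin{gathered}
s_1=\delta^2\big(N-l\delta+O(\delta^2)\big),\qquad s_2=-\delta\big(1-\tfrac12\delta^2Y+O(\delta^3)\big),\\
rq=\delta^{-1}+O(\delta^3),\qquad Q=\zeta-1+O(\delta^2),\qquad \frac{c^2}{|b|^2}=\frac1\zeta-\frac12+O(\delta^2).
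\end{gathered}
$$
Equation (8) becomes $(\zeta-1)Y+N(N-l\delta)+O(\delta^2)=0$. For $N$ in a fixed disc it has a holomorphic solution
$$
Y=\frac{N(N-l\delta)}{1-\zeta}+O(\delta^2).
$$
Substituting this into (9) gives
$$
\frac{s_3^2}{s_2^2}=\delta^2\big(\lambda(\zeta)N(N-l\delta)-N^2\big)+O(\delta^4)=-l\delta^3\big(\tfrac12N^2+N+O(\delta)\big).
$$
The equation $\frac12N^2+N=-1$ has the simple root $-1+i$. By Rouché's theorem, $s_3^2/s_2^2=l\delta^3$ at some $N=-1+i+O(\delta)$. At that point $Y=-2i/(1-\zeta_*)+O(\delta)$.

Take $k_2=1$, $k_3=(l\delta^3)^{1/2}$, and
$$
\Omega=\frac1{s_2}=-\frac1\delta-\frac{\delta Y}2+O(\delta^2),\qquad k_1=\frac{s_1}{s_2}=-\delta N+O(\delta^2).
$$
Then
$$
\operatorname{Im}k_1=-\delta+O(\delta^2),\qquad \operatorname{Im}(\Omega+k_1)=\frac{\zeta_*}{1-\zeta_*}\,\delta+O(\delta^2).
$$
So (7) holds for small $\delta$, and Proposition 5 applies. ∎

## 6. Proof of Theorem 3

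### 6.1. A lower bound

Let $(\Omega,k)$ satisfy (4) and (7), with $k_2,k_3$ real. Define
$$
\tau=-\frac{\operatorname{Im}k_1}{\operatorname{Im}\Omega}\in(0,1),\qquad \sigma=\frac{|\Omega|}\Omega,\qquad \eta=\frac{k+\tau\Omega e_1}{|\Omega|}\in\mathbb R^3,\qquad h=b\cdot\eta .
$$
Then $s=-\tau e_1+\sigma\eta$ and $\beta=-\tau b_1+\sigma h$.

The matrix $\Omega(I+\tau A_1)-|\Omega|\sum\eta_jA_j$ is singular. If $\tau c_f<1$, then $I+\tau A_1$ would be positive definite for the symmetrizing inner product, which would force $\Omega$ to be real. Therefore
$$
\tau\ge1/c_f\ge(c^2+|b|^2)^{-1/2}. \tag{14}
$$

Every $f\in\mathbb C$ can be written uniquely as $f=\langle f\rangle+f'\sigma$, with $\langle f\rangle$ and $f'$ real. Explicitly, $\langle f\rangle=\operatorname{Im}(\Omega f)/\operatorname{Im}\Omega$. Since $\sigma^2=2(\operatorname{Re}\sigma)\sigma-1$,
$$\langle f_1f_2\rangle=\langle f_1\rangle\langle f_2\rangle-f_1'f_2'.$$
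From $\sigma^2\bar\varepsilon=\sigma^2-(h-\tau b_1\sigma)^2$ we obtain
$$
\langle\sigma^2/\varepsilon\rangle=-H/|\varepsilon|^2,\qquad\text{where } H=1-\tau^2b_1^2+h^2\ge a .
$$
By (5), it follows that $\langle v_3s_3\rangle\le0$ and $\langle v_2s_2\rangle=-c^2\eta_2^2+b_1\eta_2y'$. Also $\langle\beta^2\rangle\le b_1^2$. Using $s\cdot v=1$ in (6), we get
$$
\langle D\rangle\ge\frac{rq^2}2+\frac rm\big(1+c^2\eta_2^2-b_1\eta_2y'\big)-\frac{c^2b_1^2}m-\Gamma\langle L\rangle, \tag{15}
$$
where $\langle L\rangle=(1+\theta^2)(1-\tau)-\frac12(1-\zeta)$.

To control $y'$, consider the real bilinear form $(f_1,f_2)\mapsto\langle f_1f_2/\varepsilon\rangle$ on $\mathbb C$. In the basis $1,\sigma$, the form $\langle f_1f_2\rangle$ has determinant $-1$, and multiplication by $1/\varepsilon$ has determinant $|\varepsilon|^{-2}$. Since $\langle\nu\rangle=-\tau b_2$, the Gram determinant of the pair $\nu,\sigma$ is
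$$
-\langle\nu y\rangle H|\varepsilon|^{-2}-y'^2=-\tau^2b_2^2|\varepsilon|^{-2}.
$$
The relation $s\cdot v=1$ reads $\nu y=1-c^2s\cdot s-|b|^2s_3^2/\varepsilon$. Hence
$$
H\big(1-c^2\tau^2+c^2|\eta|^2\big)+\frac{|b|^2H^2\eta_3^2}{|\varepsilon|^2}+|\varepsilon|^2y'^2=\tau^2b_2^2. \tag{16}
$$

For real $x>0$,
$$
\Big\langle\frac1{x\pm h\sigma}\Big\rangle=\frac{x\pm2h\operatorname{Re}\sigma}{x^2\pm2xh\operatorname{Re}\sigma+h^2}\le\frac1x .
$$
Apply this to the two partial fractions of $c^2/W=1/(d^2-\beta^2)$, where $d^2=1+|b|^2/c^2$. By (4),
$$c^2(\tau^2-|\eta|^2)=\langle c^2/W\rangle\le\frac1{d^2-\tau^2b_1^2}\le\frac1{1-\tau^2b_1^2}.$$
Inserting this into (16) gives
$$
\frac{|b|^2H^2\eta_3^2}{|\varepsilon|^2}+|\varepsilon|^2y'^2\le|b|^2+\frac{h^2b_1^2}a. \tag{17}
$$

### 6.2. Part (a)

Let $|b|\le\frac25$. Then $a\ge\frac{21}{25}$, $\zeta\le\frac4{21}$ and $\theta\le\frac2{21}$. Also $c^2\ge c_f^2-|b|^2>\frac{21}{25}$.

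Since $b_2^2<H$, (16) gives $|\eta|<1$. Hence $|h|\le|b|$, $|\beta|\le\frac45$ and $|\varepsilon|\ge\frac9{25}$. By (17), $|\varepsilon|^2y'^2\le|b|^2/a\le\frac4{21}$. Therefore
$$
c^2\eta_2^2-b_1\eta_2y'\ge-\frac{b_1^2y'^2}{4c^2}>-\frac1{10}.
$$

Lemma 4 gives $c^2<2+\alpha<2r$, so $c^2b_1^2\le\frac8{25}r$. By (14) and convexity, $\tau\ge(\frac94+\alpha)^{-1/2}\ge\frac23-\frac4{27}\alpha$. Thus
$$
\langle L\rangle\le\tfrac{101}{100}\big(\tfrac13+\tfrac4{27}\alpha\big)-\tfrac{17}{42}\le\tfrac16\alpha ,
$$
and $\Gamma\langle L\rangle\le g/6<\frac13$. As $r\ge m$, (15) yields
$$\langle D\rangle\ge1-\tfrac1{10}-\tfrac8{25}-\tfrac13>0 .$$
So $D\neq0$, and the shock is stable by Proposition 5. ∎

### 6.3. Part (b)

Fix $\gamma>1$. Suppose there is a sequence of fast shocks with $b_1\to0$, each with a zero of $D$ as in Proposition 5. By Lemma 4 we may assume that $\alpha,\zeta,b_2,c$ converge. By part (a), $|b|>\frac25$. Below, constants are independent of the index.

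**Step 1: $\eta$ is bounded.** If $\lim c>0$, this follows from (16). If $c\to0$, then (16) bounds $H$, hence $h$ and $\beta$, so $W-|b|^2\to0$. The numbers $\langle\bar\sigma\rangle=2\operatorname{Re}\sigma$ and $\langle\bar\sigma^2\rangle=4(\operatorname{Re}\sigma)^2-1$ are bounded. Therefore $\tau^2-|\eta|^2=\langle\bar W\rangle/|W|^2$ is bounded too.

In both cases, (17) now gives
$$
|\eta_3|\le C|\varepsilon|,\qquad |y'|\le C/|\varepsilon|. \tag{18}
$$

**Step 2: $\varepsilon\to0$.** For the limiting parameters, $m=r$, $\theta=0$, $rq^2=\zeta$ and $|b|^2=r\zeta$. By (3),
$$
c^2+|b|^2=1+\alpha\mu,\qquad\text{where } \mu=1+\tfrac12\zeta+\tfrac12\Gamma(1-\zeta).
$$
From $\Pi\ge0$ and $g\le2$ we get $\Gamma(\zeta-1)\le\frac12gq^2\le\zeta$, so $\mu\ge1$. By (14), (15) and $D=0$,
$$
\liminf\, b_1\eta_2y'\ \ge\ \mu-\Gamma\big(1-(1+\alpha\mu)^{-1/2}\big).
$$
If $\alpha=0$, the right side equals $\mu$. If $\alpha>0$, it strictly exceeds $\mu(1-\frac12g)\ge0$. So it is positive in both cases. Hence $|y'|\to\infty$, and $\varepsilon\to0$ by (18).

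**Step 3: $y$ is bounded and $c^2-|b|^2\to0$.** Write (9) as
$$
\nu^2+|b|^2\eta_3^2\sigma^2=f(\varepsilon)=\chi\varepsilon+O(\varepsilon^2),\qquad \chi=1-c^2/|b|^2. \tag{19}
$$
The functions $f$ are real on the real axis, and holomorphic and uniformly bounded on a fixed disc about $0$. So $\operatorname{Im}f(\varepsilon)=(\chi+O(|\varepsilon|))\operatorname{Im}\varepsilon$. Moreover,
$$
\operatorname{Im}\varepsilon=-2h\operatorname{Re}\beta\,\operatorname{Im}\sigma,\qquad \operatorname{Im}\nu^2=2\nu'\operatorname{Re}\nu\,\operatorname{Im}\sigma .
$$
Here $\nu'=b_2\eta_1-b_1\eta_2$ is bounded. Also $|h\operatorname{Re}\beta|\to1$, because $\beta^2\to1$ and $|h|=|\beta+\tau b_1|$.

Take imaginary parts in (19), divide by $\operatorname{Im}\sigma\neq0$, and use (18). This gives $|\chi|\le C(|\nu|+|\varepsilon|)$. Returning to (19), we get
$$|\nu|^2\le C|\varepsilon|(|\nu|+|\varepsilon|).$$
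Hence $\nu=O(|\varepsilon|)$ and $\chi\to0$.

**Step 4: contradiction.** We now have $s_1=(b_1\beta+b_2\nu)/|b|^2\to0$ with $y$ bounded, and $c^2=r\zeta$ in the limit. Therefore
$$
0=D=Q+rq\,s_1y\ \longrightarrow\ -\tfrac12\zeta-\tfrac12\Gamma(1+\zeta)<0,
$$
which is impossible. ∎
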